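\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\la{\lambda}
\newcommand\vD{\varDelta}
\newcommand\vL{\varLambda}
\newcommand\ve{\varepsilon}
\newcommand\QQ{\mathbb Q}
\newcommand\ZZ{\mathbb Z}
\newcommand\BF{\mathbf F}
\newcommand\Bp{\mathbf p}
\newcommand\Bs{\mathbf s}
\newcommand\CG{\mathcal G}
\newcommand\ol{\overline}
\newcommand\iv{^{-1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\para#1{\par\medskip\textbf{#1}\addtocounter{thm}{1}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title[A short proof of the product formula]
{A short proof of the product formula\\
for the canonical bases of the Fock space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vD^{\pm}_{\la\mu}(q)$ be the coefficients of Uglov's canonical
bases of the $q$-deformed Fock space of level $l$ for
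$U_q(\widehat{\mathfrak{sl}}_n)$. Cut $\la$, $\mu$ and the
multi-charge into blocks. Shoji and Wada showed that, for a
sufficiently dominant multi-charge, $\vD^{\pm}_{\la\mu}(q)$ is the
product of the coefficients attached to the blocks, provided that
corresponding blocks of $\la$ and $\mu$ have equal sizes. We give a
short proof of this formula, in which only the leading coefficient of
the ordering rule for $q$-wedges is evaluated. The proof works under
a weaker hypothesis: charges in different blocks should decrease by at
least $|\la|+n-1$, and nothing is assumed inside a block.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

Fix positive integers $n$ and $l$. We write $\Pi^l$ for the set of
$l$-tuples of partitions $\la=(\la^{(1)},\dots,\la^{(l)})$, and $|\la|$
for the sum of all the parts of $\la$. To a multi-charge
$\Bs=(s_1,\dots,s_l)\in\ZZ^l$ is attached the $q$-deformed Fock space
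$\BF_q[\Bs]$, a module over $U_q(\widehat{\mathfrak{sl}}_n)$ with a
$\QQ(q)$-basis $|\la,\Bs\rangle$ indexed by $\Pi^l$. Realizing it by
semi-infinite wedges, Uglov [U] obtained a bar-involution and two
canonical bases
\[
\CG^{\pm}(\la,\Bs)=\sum_{\mu\in\Pi^l}\vD^{\pm}_{\la\mu}(q)\,
|\mu,\Bs\rangle .
\]

A composition $\Bp=(l_1,\dots,l_g)$ of $l$ divides $\{1,\dots,l\}$
into consecutive blocks. Accordingly we write
$\la=(\la^{[1]},\dots,\la^{[g]})$ and
$\Bs=(\Bs^{[1]},\dots,\Bs^{[g]})$, and we put
$\alpha_{\Bp}(\la)=(|\la^{[1]}|,\dots,|\la^{[g]}|)$. Call
$|\la,\Bs\rangle$ $M$-dominant if all the differences $s_b-s_{b+1}$
exceed $|\la|+M$. Shoji and Wada [SW, Th.~2.9] proved that
\begin{equation*}
\tag{*}
\vD^{\pm}_{\la\mu}(q)=\prod_{i=1}^g
\vD^{\pm}_{\la^{[i]}\mu^{[i]}}(q)
\end{equation*}
if $\alpha_{\Bp}(\la)=\alpha_{\Bp}(\mu)$ and $|\la,\Bs\rangle$ is
$M$-dominant for some $M>2n$. Here the $i$-th factor is computed in
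$\BF_q[\Bs^{[i]}]$. They were led to (*) by a conjecture of Yvonne [Y]
and a similar formula for cyclotomic $v$-Schur algebras [W]. The main
step of their proof is to show that the bar-involution is block
triangular. It rests on two lemmas of Uglov [U, Lemmas 5.18, 5.19] and
on three further lemmas, which locate the indices of one component
among those of another and follow the mixed cases of the ordering
rule term by term.

Later, Fayers [F, \S3] and Iijima [I] used the ordering rule to
compare levels $l$ and $l-1$ when one component is empty. On the side
of representation theory, the $\vD^+_{\la\mu}(1)$ are now known to be
decomposition numbers of cyclotomic rational Cherednik algebras
([RSVV], [L], [We]), and Bowman and Speyer [BS] factorized the graded
decomposition numbers of Webster's diagrammatic algebras along
diagonal cuts. An approach to (*) through such factorizations depends
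on the categorification theorems.

In this paper we prove (*) directly from Uglov's definitions, for both
signs, under the hypothesis
\begin{equation*}
\tag{**}
s_b-s_c\ge|\la|+n-1\quad\text{whenever $b$ lies in an earlier block
than $c$}
\end{equation*}
(Theorem 2.2). Since (**) follows from $M$-dominance for any
$M\ge n-2$, this contains the theorem of Shoji and Wada.

We keep from [SW] the reduction to the block triangularity of the
bar-involution, and the remark that the ordering rule is independent
of the level. What is different is the proof of triangularity. When
the smallest or largest index of a wedge is moved across the others,
that index is absent from every term but the leading one. Used for a
largest index, this observation shows by counting that the other terms
vanish. Used for a smallest index, it shows that they decrease the
size of the first block. So we need neither the coefficients of these
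terms nor a division into cases. The first use gives a variant of the
two lemmas of Uglov mentioned above, which we do not assume.

Section 1 collects the definitions from [U]. In Section 2 we state the
theorem and deduce it from the triangularity, which is established in
Section 3.

\section{Wedge products and the Fock space}

\para{1.1.}
Write an integer $k$ as $k=a+n(b-1)+nlh$, with $1\le a\le n$,
$1\le b\le l$ and $h\in\ZZ$. We call $a=a(k)$ the \emph{residue},
$b=b(k)$ the \emph{colour}, $h=h(k)$ the \emph{row}, and $x(k)=a+nh$
the \emph{position} of $k$. Position and colour determine $k$, and we
also write $k=(x,b)$. The usual order of $\ZZ$ compares first rows,
then colours, then residues. Within one colour it is the order of the
positions. Put
\[
\chi(i,j)=\chi(j,i)=(-q\iv)^{[b(i)=b(j)]}\,q^{[a(i)=a(j)]},
\]
where a bracket is $1$ or $0$ according as its statement is true or
false. For finite sets $K,H\subset\ZZ$ let $\chi(K,H)$ be the product
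of the $\chi(k,k')$ over $k\in K$, $k'\in H$. We often write $i$ for
$\{i\}$.

\para{1.2.}
Let $\vL=\bigoplus_{r\ge0}\vL^r$ be the sum of the spaces of finite
$q$-wedges of [U, \S3]. Under concatenation it is a $\QQ(q)$-algebra
generated by the $u_k$ $(k\in\ZZ)$, and we omit the sign $\wedge$. The
ordered wedges
\[
u_K=u_{k_1}\cdots u_{k_r},\qquad K=\{k_1>\dots>k_r\},
\]
form a basis. The defining relations, called the ordering rule
[U, Prop.~3.16], are $u_ku_k=0$ and, for $i<j$,
\begin{equation*}
\tag{1.2.1}
u_iu_j=\chi(i,j)\,u_ju_i+\sum_{\ve,\eta,m}c_{\ve,\eta,m}\,
u_{j-e}\,u_{i+e},\qquad e=\ve\gamma+\eta\delta+nlm .
\end{equation*}
Here $\gamma,\delta\in\{0,\dots,nl-1\}$ are congruent modulo $nl$ to
$a(j)-a(i)$ and $n(b(j)-b(i))$ respectively. The sum is over
$\ve,\eta\in\{0,1\}$ and $m\ge0$ such that $i<i+e<j-e$. The
coefficient $c_{\ve,\eta,m}\in\ZZ[q,q\iv]$ depends only on its
subscripts and on which of $\gamma,\delta$ are zero; its value will
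not be needed. We refer to the terms of the sum as \emph{corrections}.

\para{1.3.}
Define the \emph{type} of a wedge to be the following data: the number
of its indices of each residue, the number of each colour, and the sum
of their rows. The type determines the sum of the indices and the sum
of their positions. We use (1.2.1) only through its first term and the
following three properties.

\smallskip\noindent
(1.3.1) \ The indices of a correction lie strictly between $i$ and
$j$. Hence a wedge with indices in an interval $E\subset\ZZ$ is a
linear combination of the $u_K$ with $K\subset E$.

\smallskip\noindent
(1.3.2) \ The algebra $\vL$ is graded by type.

\smallskip\noindent
(1.3.3) \ For $0\le b_0\le l-l'$, the map
$u_{(x,b)}\mapsto u_{(x,b+b_0)}$ embeds the wedge algebra of level
$l'$ in $\vL$, and sends ordered wedges to ordered wedges.

\smallskip
The first is clear from (1.2.1). For the other two, note that
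subtracting $\gamma$ from an index of residue $a(j)$ changes the
residue to $a(i)$, keeps the colour, and lowers the row by
$[a(j)<a(i)]$. Subtracting $\delta$ does the same with the roles of
residue and colour exchanged, and subtracting $nl$ lowers the row by
one. The corresponding additions to $i$ have the opposite effects.
Thus the corrections have the type of $u_iu_j$, and their description
involves the colours only through their relative order
(cf.\ [SW, Remark 3.7]).

\para{1.4.}
The bar-involution of $\vL$ is semi-linear for $q\mapsto q\iv$. By
[U, Prop.~3.23] it is given, for arbitrary $k_1,\dots,k_r$, by
\begin{equation*}
\tag{1.4.1}
\ol{u_{k_1}\cdots u_{k_r}}
=\Bigl(\prod_{\alpha<\beta}\chi(k_\alpha,k_\beta)\iv\Bigr)
u_{k_r}\cdots u_{k_1}.
\end{equation*}
So it preserves types, commutes with the embeddings (1.3.3), and
satisfies
\begin{equation*}
\tag{1.4.2}
\ol{u_Ku_H}=\chi(K,H)\iv\,\ol{u_H}\;\ol{u_K}.
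\end{equation*}

\para{1.5.}
Following [U, \S4], $|\la,\Bs\rangle$ is the ordered semi-infinite
wedge with the indices
\[
(s_b-j+1+\la^{(b)}_j,\ b)\qquad(1\le b\le l,\ j\ge1).
\]
Let $\BF_q[\Bs]_N$ be the span of the $|\la,\Bs\rangle$ with
$|\la|=N$. Take an integer $L$ which is large in terms of $N$ and
$\Bs$, and let $I=\{k\in\ZZ\mid k>-nlL\}$. This is the set of indices
of row $\ge-L$, or equivalently of position $>-nL$. For $|\la|=N$ we
have
\[
|\la,\Bs\rangle=u_{K(\la)}\wedge u_{-nlL}\wedge u_{-nlL-1}\wedge\cdots
\]
with $K(\la)\subset I$. By definition, the bar-involution of the Fock
space acts on this vector by applying (1.4.1) to $u_{K(\la)}$ and
leaving the tail unchanged. We therefore drop the tail and identify
$|\la,\Bs\rangle$ with $u_{K(\la)}\in\vL$.

A \emph{configuration of charge $\Bs$} is a subset $K\subset I$ having
$s_b+nL$ elements of colour $b$ for every $b$. By the formula for the
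indices above, it comes from a unique $\nu\in\Pi^l$, and we put
$\|K\|=|\nu|$. Up to a constant independent of $K$, the size $\|K\|$
is the sum of the positions of the elements of $K$. In particular,
$\BF_q[\Bs]_N$ is bar-stable by (1.3.1) and (1.3.2). Both the first
part and the length of $\nu^{(b)}$ are at most $\|K\|$. Hence, for
$(x,b)\in I$,
\begin{equation*}
\tag{1.5.1}
x\le s_b-\|K\|\ \Longrightarrow\ (x,b)\in K\ \Longrightarrow\
x\le s_b+\|K\| .
\end{equation*}

\para{1.6.}
The matrix of the bar-involution on $\BF_q[\Bs]_N$ is unitriangular
for a suitable total order of the standard basis. For $|\la|=N$, the
canonical basis element $\CG^{\pm}(\la,\Bs)$ is the unique
bar-invariant vector of $\BF_q[\Bs]_N$ such that all the coordinates
of $\CG^{\pm}(\la,\Bs)-|\la,\Bs\rangle$ lie in
$q^{\pm1}\QQ[q^{\pm1}]$; see [U, Prop.~4.11]. Throughout, $\pm$ stands
for one fixed sign. We recall the usual reason for the uniqueness.

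\smallskip\noindent
(1.6.1) \ Let a semi-linear involution be unitriangular in a finite
ordered basis. Then an invariant vector with all coordinates in
$q^{\pm1}\QQ[q^{\pm1}]$ is zero.

\smallskip
Indeed, its leading non-zero coordinate would be fixed by
$q\mapsto q\iv$. The statement also applies to the tensor product of
two such involutions, with the lexicographic order.

\section{Product formula for the canonical bases}

\para{2.1.}
Let $\Bp=(l_1,\dots,l_g)$ be a composition of $l$ into positive parts.
We use the notation $\la^{[i]}$, $\Bs^{[i]}$ and $\alpha_{\Bp}(\la)$
of the Introduction.

\begin{thm}
Let $\la,\mu\in\Pi^l$ satisfy $\alpha_{\Bp}(\la)=\alpha_{\Bp}(\mu)$.
Suppose that $s_b-s_c\ge|\la|+n-1$ whenever $b$ lies in an earlier
block than $c$. Then
\[
\vD^{\pm}_{\la\mu}(q)=\prod_{i=1}^g
\vD^{\pm}_{\la^{[i]}\mu^{[i]}}(q).
\]
In particular, this holds if $\alpha_{\Bp}(\la)=\alpha_{\Bp}(\mu)$ and
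$|\la,\Bs\rangle$ is $M$-dominant for some $M>2n$.
\end{thm}

\para{2.3.}
The hypothesis remains true when the first block is deleted. By
induction on $g$, it suffices to treat $\Bp=(t,l-t)$. Put $N=|\la|$,
$\sigma=\min_{b\le t}s_b$ and $\tau=\max_{b>t}s_b$. The hypothesis
then reads
\begin{equation*}
\tag{2.3.1}
\tau+N\le\sigma-n+1 .
\end{equation*}
Identifying $|\mu,\Bs\rangle$ with
$|\mu^{[1]},\Bs^{[1]}\rangle\otimes|\mu^{[2]},\Bs^{[2]}\rangle$, we
obtain a decomposition of vector spaces
\[
\BF_q[\Bs]_N=\bigoplus_{d=0}^NV_d,\qquad
V_d=\BF_q[\Bs^{[1]}]_d\otimes\BF_q[\Bs^{[2]}]_{N-d}.
\]
The next statement is [SW, Prop.~2.13] with (2.3.1) in place of
dominance. Its proof occupies Section 3.

\begin{prop}
Assume {\rm(2.3.1)}. For every $\la\in\Pi^l$ with $|\la|=N$ and
$|\la^{[1]}|=d$, we have
\[
\ol{|\la,\Bs\rangle}\equiv
\ol{|\la^{[1]},\Bs^{[1]}\rangle}\otimes
\ol{|\la^{[2]},\Bs^{[2]}\rangle}
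\mod V_0\oplus\dots\oplus V_{d-1}.
\]
\end{prop}

\para{2.5.}
Let us deduce Theorem 2.2. Put $d=|\la^{[1]}|$ and write
$\CG^{\pm}(\la,\Bs)=\sum_fG_f$ with $G_f\in V_f$. Let $f$ be maximal
with $G_f\ne0$. Since $|\la,\Bs\rangle$ occurs in
$\CG^{\pm}(\la,\Bs)$, we have $f\ge d$. By Proposition 2.4, $G_f$ is
invariant under the tensor product of the two bar-involutions. If
$f>d$, its coordinates lie in $q^{\pm1}\QQ[q^{\pm1}]$, contrary to
(1.6.1). So $f=d$, and (1.6.1) applies to
\[
G_d-\CG^{\pm}(\la^{[1]},\Bs^{[1]})\otimes
\CG^{\pm}(\la^{[2]},\Bs^{[2]}).
\]
This difference is therefore zero. Its coordinate at $|\mu,\Bs\rangle$
gives the formula of the theorem. \qed

\section{Bar-involution on a tensor product of Fock spaces}

\para{3.1.}
We keep the setting of 2.3, and choose $L$ so that 1.5 applies to
$\BF_q[\Bs]_N$ and to both factors of every $V_d$. Write
$I=I'\sqcup I''$, where $I'$ consists of the indices of colour $\le t$.
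By (1.3.3) and 1.4, we may regard the configurations of charge
$\Bs^{[1]}$ and $\Bs^{[2]}$ as subsets $T\subset I'$ and
$S\subset I''$, and compute $\ol{u_T}$ and $\ol{u_S}$ inside $\vL$.
The identification made in 2.3 is then $u_T\otimes u_S=u_{T\cup S}$.

For $i\in I''$ put $\Omega_i=\{p\in I'\mid p<i\}$. This set consists
of all the elements of $I'$ in the rows $-L,\dots,h(i)$. None of them
has the colour of $i$, and exactly $t$ in each row have the residue of
$i$. So
\[
\theta(i):=\chi(\Omega_i,i)=q^{t(h(i)+L+1)}.
\]
For a finite set $S\subset I''$ put
$\theta(S)=\prod_{i\in S}\theta(i)$. This power of $q$ depends only on
the type of $u_S$.

\begin{lem}
Let $K\subset I$ be finite and let $i\in I$.
\begin{enumerate}
\item If all elements of $K$ are $>i$, then
$u_iu_K-\chi(i,K)u_Ku_i$ is a linear combination of wedges $u_H$ with
$H\subset\{k\in I\mid k>i\}$.
\item If all elements of $K$ are $<i$, then
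$u_Ku_i-\chi(i,K)u_iu_K$ is a linear combination of wedges $u_H$ with
$H\subset\{k\in I\mid k<i\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Move $u_i$ across $u_K$ one factor at a time by (1.2.1). The first
terms produce the scalar $\chi(i,K)$. A correction replaces $i$ and
its neighbour by two indices strictly between them, so it gives a
wedge all of whose indices lie in the stated interval. Now apply
(1.3.1).
\end{proof}

\begin{lem}
Let $T\subset I'$ and $S\subset I''$ be finite sets such that
$\Omega_i\subset T$ for all $i\in S$. Then
$u_Tu_S=\theta(S)\,u_{T\cup S}$.
\end{lem}

\begin{proof}
Let $i\in I''$ and $\Omega=\Omega_i$. By Lemma 3.2 (ii),
$u_\Omega u_i-\theta(i)u_iu_\Omega$ is a combination of wedges $u_H$
of the type of $u_\Omega u_i$, with $H\subset\{k\in I\mid k<i\}$. Such
an $H$ has as many elements in $I'$ as $\Omega$ has, and they all
belong to $\Omega$. So $H=\Omega\cup\{i'\}$ with $i'<i$, which is
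impossible because the type fixes the sum of the indices. Therefore
$u_\Omega u_i=\theta(i)u_iu_\Omega$.

We now use induction on the cardinality of $S$, the empty case being
trivial. Take $i=\max S$, and write $S=\{i\}\sqcup S'$ and
$T=A\sqcup\Omega$ with $\Omega=\Omega_i$. The induction hypothesis
applies to the pair $(\Omega,S')$, and gives
\[
u_Tu_S=u_Au_\Omega u_iu_{S'}=\theta(i)\,u_Au_iu_\Omega u_{S'}
=\theta(S)\,u_Au_iu_{\Omega\cup S'}.
\]
The last wedge is ordered, so it is $u_{T\cup S}$.
\end{proof}

\para{3.4.}
Let $T$ be a configuration of charge $\Bs^{[1]}$ and let $i\in I''$.
We call the pair $(T,i)$ \emph{separated} if
\[
\|T\|+x(i)\le\sigma-n+1 .
\]
In this case $\Omega_i\subset T$. In fact, any $p\in\Omega_i$ has
$h(p)\le h(i)$, hence $x(p)\le x(i)+n-1\le\sigma-\|T\|$, and (1.5.1)
applies.

Let $J_d$ be the span of the products $u_Tu_S$, where $T$ is a
configuration of charge $\Bs^{[1]}$ with $\|T\|<d$, and $S$ is any
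finite subset of $I''$. By (1.3.1) and (1.3.2), $J_d$ is graded by
type and is stable under right multiplication by $u_i$ for $i\in I''$.

\begin{lem}
If $(T,i)$ is separated, then
\[
u_iu_T\equiv\chi(i,T)\,\theta(i)^{-2}\,u_Tu_i\mod J_{\|T\|}.
\]
\end{lem}

\begin{proof}
Write $T=A\sqcup\Omega$ with $\Omega=\Omega_i$. Applying Lemma 3.2 (i)
to $u_iu_A$, we get
\[
u_iu_T=\chi(i,A)\,u_Au_iu_\Omega+\sum_Hc_H\,u_Hu_\Omega ,
\]
where each $u_H$ has the type of $u_iu_A$ and has all its indices
$>i$. Every wedge on the right is thus ordered. The first one is
$u_{T\cup\{i\}}$, which equals $\theta(i)\iv u_Tu_i$ by Lemma 3.3.
Since $\chi(i,A)=\chi(i,T)\theta(i)\iv$, this yields the required
term.

By its type, any other wedge is $u_{T'\cup\{i'\}}$, where $T'$ is a
configuration of charge $\Bs^{[1]}$, $i'$ has the colour of $i$, and
\[
\|T'\|+x(i')=\|T\|+x(i).
\]
So $(T',i')$ is separated too, and the wedge is a multiple of
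$u_{T'}u_{i'}$ by Lemma 3.3. As $i'\in H$, we have $i'>i$, whence
$x(i')>x(i)$ and $\|T'\|<\|T\|$. The wedge therefore lies in
$J_{\|T\|}$.
\end{proof}

\para{3.6.}
We can now prove Proposition 2.4. Write $K(\la)=T\sqcup S$ with
$T\subset I'$ and $S\subset I''$, so that $\|T\|=d$ and $\|S\|=N-d$.
For $i\in S$, (1.5.1) and (2.3.1) give
$d+x(i)\le\tau+N\le\sigma-n+1$. Hence $(T',i)$ is separated for every
$i\in S$ and every configuration $T'$ of charge $\Bs^{[1]}$ with
$\|T'\|\le d$. In particular, Lemma 3.3 shows that
\begin{equation*}
\tag{3.6.1}
u_Tu_S=\theta(S)\,|\la,\Bs\rangle .
\end{equation*}
Note that this is valid for every $l$-partition of size $N$.

Let $i\in S$. The element $\ol{u_T}$ is a combination of wedges
$u_{T'}$ of the type of $u_T$, and for these $\|T'\|=d$ and
$\chi(i,T')=\chi(i,T)$. So Lemma 3.5, used for size $d$ and for sizes
less than $d$ respectively, gives
\[
u_i\,\ol{u_T}\equiv\chi(i,T)\,\theta(i)^{-2}\,\ol{u_T}\,u_i\mod J_d,
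\qquad\text{and}\qquad u_iJ_d\subset J_d .
\]
By (1.4.1), $\ol{u_S}$ is a scalar multiple of a product of the $u_i$
with $i\in S$, each occurring once. We may therefore move its factors
across $\ol{u_T}$ one by one, modulo $J_d$. Together with (3.6.1) and
(1.4.2), this gives
\begin{equation*}
\tag{3.6.2}
\ol{|\la,\Bs\rangle}
=\theta(S)\,\chi(T,S)\iv\,\ol{u_S}\;\ol{u_T}
\equiv\theta(S)\iv\,\ol{u_T}\;\ol{u_S}\mod J_d .
\end{equation*}

It remains to read (3.6.2) in the Fock space. Expand $\ol{u_T}$ and
$\ol{u_S}$ in ordered wedges $u_{T'}$ and $u_{S'}$. Types are
preserved, so $T'\cup S'$ is a configuration of charge $\Bs$ and size
$N$, and $\theta(S')=\theta(S)$. By (3.6.1) we have
$\theta(S)\iv u_{T'}u_{S'}=u_{T'}\otimes u_{S'}$. Thus the right hand
side of (3.6.2) is $\ol{u_T}\otimes\ol{u_S}$.

The difference of the two sides of (3.6.2) lies in $J_d$ and has the
type of $|\la,\Bs\rangle$. So it is a combination of products
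$u_{T'}u_{S'}$ of that type with $\|T'\|<d$. For such a product
$T'\cup S'=K(\mu)$, where $|\mu|=N$ and $|\mu^{[1]}|<d$. By (3.6.1) it
is a multiple of $|\mu,\Bs\rangle$, and so belongs to
$V_0\oplus\dots\oplus V_{d-1}$. Proposition 2.4 follows, and with it
Theorem 2.2. \qed

\begin{thebibliography}{RSVV}

\bibitem[BS]{BS} C. Bowman and L. Speyer,
An analogue of row removal for diagrammatic Cherednik algebras,
Math. Z. {\bf 293} (2019); arXiv:1601.05543.

\bibitem[F]{F} M. Fayers,
An LLT-type algorithm for computing higher-level canonical bases,
J. Pure Appl. Algebra {\bf 214} (2010); arXiv:0908.1749.

\bibitem[I]{I} K. Iijima,
A comparison of $q$-decomposition numbers in the $q$-deformed Fock
spaces of higher levels, arXiv:1102.1780.

\bibitem[L]{L} I. Losev,
Proof of Varagnolo-Vasserot conjecture on cyclotomic categories
$\mathcal O$, Selecta Math. {\bf 22} (2016).

\bibitem[RSVV]{RSVV} R. Rouquier, P. Shan, M. Varagnolo and E. Vasserot,
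Categorifications and cyclotomic rational double affine Hecke algebras,
Invent. Math. {\bf 204} (2016).

\bibitem[SW]{SW} T. Shoji and K. Wada,
Product formulas for the cyclotomic $v$-Schur algebra and for the
canonical bases of the Fock space, J. Algebra {\bf 321} (2009);
arXiv:0712.0231.

\bibitem[U]{U} D. Uglov,
Canonical bases of higher-level $q$-deformed Fock spaces and
Kazhdan-Lusztig polynomials, in: Physical combinatorics (Kyoto, 1999),
Progr. Math. {\bf 191}, Birkh\"auser, 2000, 249--299;
arXiv:math/9905196.

\bibitem[W]{W} K. Wada,
On decomposition numbers with Jantzen filtration of cyclotomic
$q$-Schur algebras, Represent. Theory {\bf 14} (2010), 417--434.

\bibitem[We]{We} B. Webster,
Rouquier's conjecture and diagrammatic algebra,
Forum Math. Sigma {\bf 5} (2017); arXiv:1306.0074.

\bibitem[Y]{Y} X. Yvonne,
A conjecture for $q$-decomposition matrices of cyclotomic $v$-Schur
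algebras, J. Algebra {\bf 304} (2006); arXiv:math/0505379.

\end{thebibliography}
\end{document}
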